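\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wP}{\widetilde{\mathbb P}}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\hZ}{\widehat Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
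\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Limit shape and exact height at critical wetting]{Limit shape and exact height at critical wetting\\ in the (2+1)D solid-on-solid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the low temperature $(2+1)$D SOS surface above a floor with pinning potential $\lambda$, in a box of side $n$. At the wetting point $\lambda_w$, Chen, Gheissari and Lubetzky showed that most of the surface lies on two heights near $\frac1{6\beta}\log n$, and they predicted a Wulff-type scaling limit. We prove this shape theorem and locate the height exactly. For every $n$ the surface has a single dominant plateau, and along a set of $n$ of density one its height is $\lfloor\frac1{6\beta}\log(n/n_0)\rfloor$, where $n_0=2\beta+O(1)$ is given by a formula. The shape theorem holds uniformly for $0\le\lambda\le\lambda_w+O(n^{-1/3})$, a range that contains the whole wetting phase and both sides of the critical window.
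\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda_n=\{-\lfloor\frac n2\rfloor,\dots,\lfloor\frac n2\rfloor\}^2$. The Solid-On-Solid (SOS) model with a floor and a pinning potential $\lambda\ge0$ gives a height function $\phi:\Lambda_n\to\Z_{\ge0}$, extended by zero to $\Z^2$, the probability
\begin{equation}\label{eq:model}
\P(\phi)\propto\exp\big(-\beta\cH(\phi)+\lambda\,\#\{x\in\Lambda_n:\phi_x=0\}\big),\qquad \cH(\phi)=\sum_{x\sim y}|\phi_x-\phi_y|.
\end{equation}
Throughout, $\beta$ is large and fixed, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$.

For $\lambda=0$, entropic repulsion lifts the surface to a height of order $\log n$ \cite{BEF86}. Caputo, Lubetzky, Martinelli, Sly and Toninelli \cite{CLMST14,CLMST16} showed that this height is $\frac1{4\beta}\log n+O(1)$. They also located the side lengths at which each new layer appears, and proved that away from them the level lines converge to unions of translates of Wulff shapes. Chen and Lubetzky \cite{CL26} extended this shape theorem to all side lengths, and the order of the fluctuations of the level lines was found in \cite{CHKS26}.

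A large enough $\lambda$ binds the surface to the floor \cite{Chalker}. Lacoin \cite{Lacoin1,Lacoin2} proved that the transition occurs at $\lambda_w=-\log(1-e^{-4\beta})$ and, following \cite{ADM11}, described the layering transitions above it. For fixed $\lambda<\lambda_w$, Feldheim and Yang \cite{FY23} showed that the height is still $\frac1{4\beta}\log n+O(1)$, and they asked for shape theorems at and below $\lambda_w$. At $\lambda=\lambda_w$, Chen, Gheissari and Lubetzky \cite{CGL24} proved that all but a $C/\beta$ fraction of the sites have height $h_n^*-1$ or $h_n^*$, where $h_n^*=\lfloor\frac1{6\beta}\log n+\frac13\rfloor$. They decided between the two heights for part of the values of $n$, and predicted a unique macroscopic plateau with a Wulff-type limit \cite[Remarks 1.2 and 1.3]{CGL24}.

We prove a shape theorem that answers these questions. It is stated in terms of the SOS model without floor or pinning. Let $\hpi$ be its infinite volume measure with zero boundary conditions \cite{BW82}, and set
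\[
\alpha_1=\lim_{k\to\infty}e^{4\beta k}\hpi(\varphi_0\ge k),\qquad \alpha_2=\lim_{k\to\infty}e^{6\beta k}\hpi(\varphi_0\ge k,\ \varphi_{e_1}\ge k),\qquad \kappa=\log\frac{1-e^{-8\beta}}{1-e^{-6\beta}}.
\]
With $u=\lambda-\lambda_w$, define
\begin{equation}\label{eq:f}
f_h=\alpha_1(e^u-1)e^{-4\beta h}-2\alpha_2(1-e^{-\kappa})e^{-6\beta h},\qquad s_h=n(f_h-f_{h-1}).
\end{equation}
Note that $s_{h-1}\ge e^{4\beta}s_h$ for all $h$ and $\lambda$. Let $\tau$ be the step free energy, a norm on $\R^2$ defined in Section~\ref{sec:tau}, and let $\cW=\{\xi:\xi\cdot y\le\tau(y)\ \forall y\}$ be its Wulff shape. Put
\[
\tau_0=\tau(e_1),\qquad s_c=2\tau_0+\sqrt{|\cW|},\qquad Q=[-\tfrac12,\tfrac12]^2 .
\]
For $s\ge2\tau_0$, let $\cL(s)$ be the union of the translates of $s^{-1}\cW$ that fit in $Q$. The \emph{level lines} of height $h$ are the loops separating $\{\phi\ge h\}$ from $\{\phi<h\}$. Call one \emph{long} if its diameter exceeds $\log n$, and let $\fh$ be the largest height of a long level line.

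\begin{theorem}\label{thm:main}
There is an absolute constant $\beta_0$ such that the following holds for $\beta\ge\beta_0$. Fix $a>0$, $\epsilon\in(0,1)$ and $K\ge1$, and let $\lambda=\lambda(n)\in[0,\lambda_w+an^{-1/3}]$. Then w.h.p.
\[ s_\fh\ge s_c-\epsilon,\qquad s_{\fh+1}\le s_c+\epsilon, \]
and the following statements hold.
\begin{enumerate}
\item[(a)] For each $1\le h\le\fh$, exactly one long level line of height $h$ surrounds the origin. Its Hausdorff distance from $n\,\partial\cL(s_h)$ is at most $\epsilon n$.
\item[(b)] There is no other long level line of height greater than $\fh-K$.
\item[(c)] Let $A_h=|\cL(s_h)|$ for $h\le\fh$ and $A_{\fh+1}=0$. If $|k-\fh|\le K$, then
\[ \Big|\frac{\#\{x:\phi_x=k\}}{n^2}-\sum_{h=1}^{\fh}(A_h-A_{h+1})\,\hpi(\varphi_0=k-h)\Big|\le\epsilon. \]
\end{enumerate}
\end{theorem}

At the wetting point this gives the following sharp form of \cite[Theorem 1.1]{CGL24}.

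\begin{corollary}\label{cor:critical}
Let $\lambda=\lambda_w$ and $\beta\ge\beta_0$. For an absolute constant $C_0$, w.h.p.\ all but $(C_0/\beta)n^2$ sites have height $\fh$, and all but $C_0e^{-4\beta}n^2$ sites have height $\fh-1$ or $\fh$. Let
\[ n_0=\frac{s_c}{2\alpha_2(1-e^{-\kappa})(e^{6\beta}-1)}=2\beta+O(1). \]
Whenever $\frac1{6\beta}\log(n/n_0)$ stays bounded away from the integers, w.h.p.
\[ \fh=\big\lfloor\tfrac1{6\beta}\log(n/n_0)\big\rfloor . \]
Consequently this identity holds w.h.p.\ along a set of $n$ of natural density one.
\end{corollary}

\begin{remark}
The order $e^{-4\beta}$ is optimal, by (c). In the notation of \cite{CGL24}, the plateau moves from $h_n^*-1$ to $h_n^*$ when the fractional part of $\frac1{6\beta}\log n+\frac13$ crosses $\frac13+\frac{\log n_0}{6\beta}$. Thus the shift by $\frac13$ in $h_n^*$ does not appear in the sharp threshold. At the threshold itself, the theorem says that the top layer is either absent or has its full shape $\cL(s_c)$.
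\end{remark}

\begin{remark}
For $\lambda\le\lambda_w$ the theorem gives, uniformly,
\[ \fh=\tfrac1{4\beta}\log\big(n(\lambda_w-\lambda)+n^{2/3}\big)+O(1). \]
If instead $\lambda-\lambda_w\gg n^{-1/3}$, then monotonicity in $\lambda$ and the theorem with $a\to\infty$ give $\fh-\frac1{6\beta}\log n\to-\infty$. So the critical window has width of order exactly $n^{-1/3}$. Proposition~\ref{prop:peierls}(i) with $k=1$ also gives the bound $O(n^{4/3})$ on the number of zeros that was conjectured in \cite{FY23}.
\end{remark}

\begin{remark}
Some finer results known for $\lambda=0$ are not obtained here. We do not study the fluctuations of the level lines. Below height $\fh-K$, we do not exclude further long level lines close to the boundary.
\end{remark}

To see where \eqref{eq:f} comes from, think of the floor and the pinning as a potential acting on the components of $\{\varphi\le0\}$ in the floorless model. An isolated site receives the weight $e^u$, and a domino receives $e^{2u-\kappa}$. Hence $f_h$ is the excess free energy of a plateau at height $h$. This computation is due to Lacoin \cite{Lacoin1}, who used it for the free energy as $u\downarrow0$.\footnote{In the arXiv version of \cite[Theorem 2.1]{Lacoin1} the second coefficient has denominator $1-e^{-6\beta}$ where ours has $1-e^{-8\beta}$. We do not use that formula; Lemma~\ref{lem:area} derives $f_h$ directly.} A level line of height $h$ enclosing a region $nE$ therefore gains $ns_h|E|$ and pays $n$ times the $\tau$-perimeter of $E$. The resulting variational problem is the one of \cite{SS96,CLMST16}.

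Rather than growing droplets as in \cite{CLMST16}, we prove large deviation bounds at surface order, in the $L^1$ framework of \cite{Bod99,CP00}. The main obstacle is that level lines lying along the boundary, or along each other, might attract (see \cite{IST15}). Two correlation inequalities remove it. An FKG-type inequality splits a multiple step into single steps, as in \cite{CMT15}. Ginibre's inequality for the dual spin model shows that a boundary cannot make a step cheaper; see \cite{vEL23,DL26} for related uses of this duality.

We end the introduction with some preliminaries. We write $C_0$ for absolute constants, and $C,c$ for positive constants that may depend on $\beta$ and $a$. Since $\Lambda_n=\Lambda_{n+1}$ for even $n$, we take $n$ odd and write $\Lambda=\Lambda_n$. For finite $V\subset\Z^2$, $\partial V$ is the set of edges leaving $V$, so $|\partial V|\ge4\sqrt{|V|}$.

A \emph{component} of a set of sites refers to nearest-neighbor adjacency. A \emph{cluster} refers to $\star$-adjacency, in which $x$ is also adjacent to $x\pm(1,1)$. Level lines are split at dual vertices of degree four so as not to cut these diagonals, and loops of this kind are called \emph{contours}. Each side of a level line is then lined by a $\star$-connected set. The line is an \emph{up-contour} if its high side is inside, and a \emph{down-contour} otherwise.

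Let $\P_V^\psi$ and $Z_V^\psi$ be the measure \eqref{eq:model} on $V$ with boundary condition $\psi$ and its partition function. Let $\hpi_V^\psi$ and $\hZ_V^\psi$ be their analogues without floor or pinning; for constant $\psi$ we write $\hZ_V$. The weights satisfy the FKG lattice condition, so the four functions theorem \cite{AD78} gives
\begin{equation}\label{eq:AD}
Z_V^\psi(\cA)\,Z_V^{\psi'}(\cB)\le Z_V^{\psi\vee\psi'}(\cA\vee\cB)\,Z_V^{\psi\wedge\psi'}(\cA\wedge\cB),
\end{equation}
and likewise for $\hZ$. Here $Z(\cA)$ is the weight of $\cA$, and $\cA\vee\cB=\{\phi\vee\phi':\phi\in\cA,\phi'\in\cB\}$. Moreover $\P_V^\psi$ is stochastically increasing in $\psi$ and decreasing in $\lambda$.

We use the representation of \cite[Lemma 3.1]{Lacoin1}. For finite $A$ let
\[ U(A)=\log\sum_{\psi:A\to\Z_{\ge0}}e^{-\beta\cH(\psi)}-\lambda|A|\qquad(\psi=0\text{ off }A), \]
and for $\varphi:V\to\Z$ put $U(\varphi)=U(\{x\in V:\varphi_x\le0\})$. Since $\cH(\varphi)=\cH(\varphi_+)+\cH(\varphi_-)$, for $j\ge0$ the measure $\wP_V^j(\varphi)\propto\hpi_V^j(\varphi)e^{-U(\varphi)}$ satisfies
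\begin{equation}\label{eq:rep}
Z_V^j=\hZ_V\,\hpi_V^j[e^{-U}],\qquad \phi=\varphi_+\sim\P_V^j\ \text{ if }\varphi\sim\wP_V^j .
\end{equation}
The function $U$ is additive over components, and $U(A)\le C|A|$. Summing geometric series gives $U=-u$ for a single site and $U=\kappa-2u$ for a domino. By \eqref{eq:AD}, $U$ is supermodular. So adding a site to a set increases $U$ by at least $-u$, and by at least $\kappa-u$ if the site has a neighbor in the set. Adding sites one at a time, and averaging over an order and its reverse, we get for $A\subset B$
\begin{equation}\label{eq:U}
U(B)-U(A)\ge\sum_{x\in B\setminus A}\Big(-u+\frac\kappa2\one\{x\text{ has a neighbor in }B\}\Big).
\end{equation}
For large $n$ we have $u\le\kappa/2$, so every component has $U\ge-u_+$.

Finally, let $\rho_h=u_-e^{-4\beta h}+e^{-6\beta h}$ and $H=\max\{h:s_h\ge s_c\}$. Young's inequality and $u_+^3\le C/n$ give
\begin{equation}\label{eq:rho}
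f_h\le C/n-c\rho_h,\qquad cn\rho_h-C\le s_h\le Cn\rho_h,\qquad\text{and hence}\qquad c\le n\rho_H\le C .
\end{equation}
In particular $\frac1{6\beta}\log n-C\le H\le\frac1{4\beta}\log n+C$ and $|u|e^{-4\beta H}\le C/n$.

\section{Peierls estimates}\label{sec:peierls}

This section proves the following a priori bounds.

\begin{prop}\label{prop:peierls}
There are constants $\delta_0>0$ and $\delta_K>0$, $K\ge1$, such that for each fixed $K$ the following hold w.h.p.\ under $\P$.
\begin{enumerate}
\item[(i)] For every $1\le k\le H$, $\#\{x\in\Lambda:\phi_x<k\}\le C(n\rho_k)^{-2/3}n^2$.
\item[(ii)] There is no set $V\subset\Lambda$, bounded by one or two contours, with $|\partial V|>\log n$ and $|V|\le\delta_0n^2$, such that $\phi$ strictly increases outward across at least $3/4$ of the edges of $\partial V$.
\item[(iii)] Every up-contour of height greater than $H-K$ and length greater than $\log n$ encloses at least $\delta_Kn^2$ sites.
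\end{enumerate}
\end{prop}

As in \cite{FY23,CGL24}, we lift the surface in a set. When $u>0$ this loses the reward of the isolated zeros. We show that the gain from dominoes compensates for this loss up to $O(u^3)$ per site.

\subsection{Lifting a set}
Let $V^\circ$ be the set of sites of $V$ whose four neighbors lie in $V$.

\begin{lemma}\label{lem:lift}
Let $V\subset\Lambda$, $k\ge1$ and $\theta\in[0,1]$. Suppose that on the event $\cA$ we have $\cH(\varphi+\one_V)\le\cH(\varphi)+\Delta$, and at least $N$ sites of $V^\circ$ have $\varphi_x<k$. Then
\[ \wP^0_\Lambda(\cA)\le\exp\big(\beta\Delta+u_+|\partial V|-\theta N+C(n^{-1}+\theta^3\rho_k^{-2})|V|\big). \]
\end{lemma}

\begin{proof}
Put $m_x=\min_{y\sim x}\phi_y$ and $W_x=\one\{\phi_x=1\}(u-\frac\kappa2\one\{m_x\le1\})$. By \eqref{eq:U},
\[ U(\varphi)-U(\varphi-\one_V)\le u_+|\partial V|+\sum_{x\in V^\circ}W_x . \]
The injection $\varphi\mapsto\varphi+\one_V$ therefore gives
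\[ \wP^0_\Lambda(\cA)\le e^{\beta\Delta+u_+|\partial V|-\theta N}\,\E\Big[\exp\sum_{x\in V^\circ}\big(W_x+\theta\one\{\phi_x\le k\}\big)\Big]. \]
Apply H\"older's inequality over the nine classes of sites modulo $3$. Within one class, the terms depend on disjoint sets of sites. So it suffices to prove
\begin{equation}\label{eq:local}
P\big[e^{9W_x+9\theta\one\{\phi_x\le k\}}\big]\le1+Cu_+^3+C\theta^3\rho_k^{-2},
\end{equation}
where $P$ is the law of $\phi$ on $x$ and its neighbors given arbitrary heights elsewhere.

Let $p=P(\phi_x=1)$, $p'=P(\phi_x=1,m_x\le1)$ and $q=P(\phi_x\le k)$. Consider the event $\{\phi_x=1,m_x=l+1\}$ with $l\ge1$. Raising $\phi_x$ to $l+1$ shows that its probability is at most $e^{-4\beta l}$. Lowering a lowest neighbor to $1$ raises $\cH$ by at most $3l-l$, so its probability is also at most $e^{2\beta l}p'$. Summing the smaller bound over $l$ gives $p\le C(p')^{2/3}$. Moving $\phi_x$ to $1$ gives $q\le Ce^{4\beta k}p$. Hence
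\begin{align*}
P[e^{18W_x}]&=1+(e^{18u}-1)p-e^{18u}(1-e^{-9\kappa})p'\\
&\le1+Cu_+p-cu_-p-cp^{3/2}\le1+Cu_+^3-c\rho_kq^{3/2}.
\end{align*}
Also $P[e^{18\theta\one\{\phi_x\le k\}}]\le1+C\theta q$. The left side of \eqref{eq:local} is at most the average of these two quantities, and maximizing over $q$ proves \eqref{eq:local}.
\end{proof}

\subsection{Spikes}
The next bounds are standard (see \cite{CLMST16,Lacoin1}); we include the short proof.

\begin{lemma}\label{lem:spike}
Let $V$ be the interior of a contour and let $A$ be a site or a domino. For $k\ge1$,
\[ \hpi_V^0(\varphi\le-k\text{ on }A)\le(1+C_0e^{-2\beta})e^{-\beta|\partial A|k}. \]
The limits $\alpha_1,\alpha_2$ exist and equal $1+O(e^{-2\beta})$. Moreover $Z_V^j\ge\hZ_Ve^{-C\rho_j|V|}$ for $j\ge1$.
\end{lemma}

\begin{proof}
For $1\le t\le k$ let $\gamma_t$ be the outer contour of the cluster of $A$ in $\{\varphi\le-t\}$. These contours are nested, and adding the indicators of their interiors to $\varphi$ lowers $\cH$ by $\sum_t|\gamma_t|$. So a given multiset $\{\gamma_t\}$ has probability at most $\prod_te^{-\beta|\gamma_t|}$. Exactly one contour around $A$ has length $|\partial A|$, and the others are longer by at least $2$. The sum over multisets is thus at most $e^{-\beta|\partial A|k}\prod_\gamma(1-e^{-\beta(|\gamma|-|\partial A|)})^{-1}$, with the product taken over the longer contours. This is the first claim.

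The map $\varphi\mapsto\varphi-\one_A$ shows that $e^{\beta|\partial A|k}\hpi(\varphi\le-k\text{ on }A)$ is nondecreasing in $k\ge0$. Together with the first claim and the symmetry $\varphi\mapsto-\varphi$, this gives the second. The third follows from \eqref{eq:rep} and Jensen's inequality, because
\[ U(\varphi)\le u_-\#\{x:\varphi_x\le0\}+C\,\#\{x\sim y:\varphi_x,\varphi_y\le0\}.\qedhere \]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:peierls}}]
For (i), apply Lemma~\ref{lem:lift} with $V=\Lambda$, $\Delta=4n$ and $\theta=\rho_k^{2/3}n^{-1/3}$. The resulting bound $e^{Cn-\theta N}$ is at most $e^{-n}$ for $N=C'n/\theta$. The $O(n)$ sites outside $\Lambda^\circ$ are negligible, and we take a union bound over $k$.

For (ii), take $\theta=0$ and $\Delta=-|\partial V|/2$. Since $|V|\le\sqrt{\delta_0}\,n|\partial V|/4$, a given $V$ has the stated property with probability at most $e^{-\beta|\partial V|/4}$ if $\delta_0$ is small. There are at most $n^4C_0^l$ such sets with $|\partial V|=l$, so a union bound applies.

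For (iii), fix a contour $\gamma$ with interior $V$ and condition on $\phi$ outside $V$. Let $j$ be the maximum of $H-K$ and the heights adjacent to $V$. If $\gamma$ is an up-contour of height greater than $H-K$, then $\phi>j$ on the inner boundary of $V$. This event is increasing, so we may raise the boundary condition to $j$ and replace $\lambda$ by $\lambda\wedge\lambda_w$. Then $U\ge0$, and by Lemma~\ref{lem:spike} the probability is at most
\[ e^{-\beta|\gamma|}Z_V^{j+1}/Z_V^j\le\exp(-\beta|\gamma|+C\rho_{H-K}|V|). \]
As $\rho_{H-K}=O(1/n)$, we conclude as in (ii).
\end{proof}

\section{Large deviations with high boundary conditions}\label{sec:LD}

In this section the boundary height is $j=H+O(1)$. We assume that for every $i\in\Z$ the sequence $s_{j+i}$ converges to a limit, denoted $\sigma_{j+i}$, and that $\sigma_j>0$.

View the gradient of a height function as a divergence-free integer flow $F$ on the dual lattice, with norm $\|F\|=\sum_e|F_e|$. A \emph{wall} is a nonzero finite divergence-free flow with connected support. We identify it with its finitely supported height function. Every configuration on $\Lambda$ is uniquely $\varphi=j+\sum w$, a sum over vertex-disjoint walls, and $\cH(\varphi)=\sum\|w\|$. A wall is \emph{large} if its diameter exceeds $\log n$, and \emph{small} otherwise.

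Let $\Gamma$ be the sum of the large walls and let $g=j+\Gamma$. Define $g_n:\R^2\to\Z$ by $g_n(z)=g_x-j$ when $nz$ lies in the unit square centered at $x$. For $v\in BV(\R^2;\Z)$ vanishing off $Q$, set
\[ I(v)=\int\tau(Dv),\qquad \cE(v)=I(v)-\sum_{i\ge1}\sigma_{j+i}\,|\{v\ge i\}|, \]
and let $\cE=\infty$ for other $v$. Boundaries lying along $\partial Q$ count in $I$. We refer to \cite{AFP00} for the coarea formula, compactness and lower semicontinuity in $BV$.

\begin{prop}\label{prop:LD}
Under $\wP_\Lambda^j$ the following hold.
\begin{enumerate}
\item[(a)] For closed $\cC\subset L^1$, $\ \limsup\frac1n\log\wP_\Lambda^j(g_n\in\cC)\le-\inf_\cC(\cE-\min\cE)$.
\item[(b)] For each $\eta>0$ there is $c_\eta>0$ such that, with probability at least $1-e^{-c_\eta n}$, some minimizer $v$ of $\cE$ has the following two properties: $\|g_n-v\|_1\le\eta$, and the part of $\Gamma$ at distance at least $\eta n$ from $n\supp Dv$ has norm less than $\eta n$.
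\item[(c)] $\wP_\Lambda^j(\Gamma=0)\ge\exp(n\min\cE-o(n))$.
\end{enumerate}
\end{prop}

We first integrate out the small walls, which produces the area term. We then estimate the cost of the large walls in the floorless model.

\subsection{Small walls and the area term}
For a finite set $E$ of dual edges, let $\Xi(E)$ be the sum of $\prod e^{-\beta\|w\|}$ over collections of vertex-disjoint walls in $E$. If $E(D)$ is the set of sides of the unit squares centered in a rectangle $D$, then $\Xi(E(D))=\hZ_D$. At most $C_0^k$ flows with connected support and norm $k$ pass through a given vertex. Hence the cluster expansion \cite{KP86} gives
\begin{equation}\label{eq:CE}
\log\Xi(E)=\sum_{X\subset E}\Phi(X),\qquad|\Phi(X)|\le e^{-\beta|X|/2},
\end{equation}
where $X$ runs over connected sets of at least four edges and $\Phi(X)$ does not depend on $E$. The same holds for any subfamily of walls. It also holds for complex edge couplings with $\operatorname{Re}\beta_e\ge\beta-2$, and $\Phi(X)$ is analytic in the couplings of $X$. The sum of $|X|e^{-\beta|X|/2}$ over the sets $X$ containing a given vertex is at most $e^{-\beta}$, and those with $|X|\ge\log n$ contribute at most $n^{-20}$.

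For a set $S$ of dual vertices, let $\mu_S$ be the gas of small walls in $\Lambda$ that avoid $S$. Under $\hpi_\Lambda^j$, given $\Gamma$, the small walls have law $\mu_S$ with $S$ the vertex set of $\Gamma$. Put $r=\log^2n$. A standard consequence of \eqref{eq:CE} is the following mixing property.
\begin{itemize}
\item[(M)] If $x$ is at distance at least $r/2$ from $S\cup\Lambda^c$, then the law under $\mu_S$ of $\sum w$ at $x$ and its neighbors is within total variation distance $n^{-10}$ of its law under $\hpi$.
\end{itemize}
Indeed, the probability of seeing given walls around these sites is expressed by a ratio of partition functions, and the two expansions differ only in terms with $|X|\ge\log n$.

Under $\mu_S$ or $\hpi_\Lambda^j$, any given walls are all present with probability at most $\prod e^{-\beta\|w\|}$. It follows that
\begin{equation}\label{eq:tight}
\hpi_\Lambda^j\big[e^{\|\Gamma\|}\big]\le\prod_{w\text{ large}}\big(1+e^{-(\beta-1)\|w\|}\big)\le2 .
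\end{equation}
A set of at least $i$ sites has at least $2i+2$ boundary edges when $i\le3$. So if $\sum w\le-k$ on a set $A$ of $i\le3$ sites, the walls that do not vanish on $A$ have total norm at least $(2i+2)k$. The same exponential moment bound then gives
\begin{equation}\label{eq:crude}
\mu_S\Big(\sum w\le-k\text{ on }A\Big)\le Ce^{-(2i+2)(\beta-C_0)k}.
\end{equation}

Call a pair $(g,S)$ \emph{admissible} if $g=j$ off $\Lambda$, $S$ contains the ends of all dual edges across which $g$ changes, and each connected piece of $S$ has diameter greater than $\log n$. We then let $\varphi=g+\sum w$ with the walls drawn from $\mu_S$. The \emph{hull} of a wall is the union of its edges and the regions they enclose. The hulls of the small walls are disjoint or nested, and they do not meet $S$. So $g$ is constant on and around each hull, and $\varphi=g$ outside the hulls.

Let $B_x$ be the square of side $2r$ centered at $x$. Let $\cG_x$ record the maximal hulls not contained in $B_x$, together with all walls in them. Given $\cG_x$, the remaining walls lie in $B_x$ and have law $\mu_{S'}$, for a set $S'$ that agrees with $S$ within distance $r/2$ of $x$. Call $x\in\Lambda$ \emph{far} if its distance from $S\cup\Lambda^c$ exceeds $3r$, and \emph{near} otherwise. There are at most $Cr^2(n+|S|)$ near sites.

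\begin{lemma}\label{lem:area}
Uniformly over admissible pairs,
\[ \log\mu_S[e^{-U(\varphi)}]\le\sum_{x\in\Lambda}f_{g_x\vee j}+o(n+|S|). \]
If $|S|=O(n)$ and $\min g\ge j-O(1)$, then also $\log\mu_S[e^{-U(\varphi)}]\ge\sum_{x\in\Lambda}f_{g_x}-o(n)$.
\end{lemma}

\begin{proof}
Let $k_0=\lceil\frac1{30\beta}\log n\rceil$ and order the sites lexicographically. If $g_x\ge k_0$, let $U_x$ be the value of $U$ on the component of $\{\varphi\le0\}$ whose first site is $x$, or $0$ if there is no such component. This quantity depends only on the walls in the maximal hull containing $x$. If $g_x<k_0$, let
\[ U_x=-u_++n^{-1/10}\one\{\varphi_x\le0,\ \varphi_{x+e_1}\le0\}. \]
Apply \eqref{eq:U} to the components that are not counted by a far site of the first kind. This gives
\begin{equation}\label{eq:Usplit}
U(\varphi)\ge\sum_{x\text{ far}}U_x-u_+\#\{\text{near sites}\}.
\end{equation}
Let $E_x$ be expectation under $\mu_S$ tilted by $\exp(-\sum U_y)$, the sum being over far $y<x$. Then
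\[ \mu_S\Big[\exp\Big(-\sum_{x\text{ far}}U_x\Big)\Big]=\prod_{x\text{ far}}E_x[e^{-U_x}]. \]
Fix a far site $x$, put $k=g_x$, and condition on $\cG_x$. The conditional law is $\mu_{S'}$ tilted by $e^{-T}$, where $T$ is the sum of the $O(r^2)$ terms $U_y$, $y<x$, that may depend on the remaining walls. In particular $e^{-T}\le2$.

Suppose first that $k\ge k_0$. Let $N$ count the sites with $\varphi\le0$ in the hulls of the remaining walls. By \eqref{eq:crude},
\[ \mu_{S'}(N\ge i)\le e^{-(2i+1)\beta k}\qquad(i=1,2,3), \]
since $e^{\beta k}\ge n^{1/30}$ absorbs powers of $r$. Thus $\mu_{S'}[e^{-T}]=1+O(e^{-3\beta k})$. The product $(e^{-T}-1)(e^{-U_x}-1)$ is bounded. It vanishes unless there are two distinct components, so it is zero if $N\le1$ and $O(u^2)$ if $N=2$. Considering singletons and the two dominoes with first site $x$, we obtain
\begin{align*}
\mu_{S'}\big[e^{-T}(e^{-U_x}-1)\big]={}&(e^u-1)\mu_{S'}(\varphi_x\le0)-(1-e^{-\kappa})\sum_{i=1,2}\mu_{S'}(\varphi_x,\varphi_{x+e_i}\le0)\\
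&+O\big(|u|e^{-5\beta k}+e^{-7\beta k}\big).
\end{align*}
By (M) and the definition of $\alpha_1,\alpha_2$, it follows that uniformly in $k\ge k_0$,
\begin{equation}\label{eq:onesite}
\log E_x[e^{-U_x}]=f_k+o(\rho_k+1/n).
\end{equation}
If $n\rho_k$ exceeds a large constant, the right side is at most $f_j$, by \eqref{eq:rho}. Otherwise the error is $o(1/n)$, and $f_k\le f_{k\vee j}$ because $s_i>0$ for all $i\le j$. In both cases the right side is at most $f_{k\vee j}+o(1/n)$.

Suppose next that $k<k_0$. Then $|T|=o(1)$. By (M), the domino in the definition of $U_x$ lies in $\{\varphi\le0\}$ with conditional probability at least $ce^{-6\beta k_0}\ge c'n^{-1/5}$. Hence
\[ \log E_x[e^{-U_x}]\le an^{-1/3}-cn^{-3/10}\le f_j . \]
The near sites contribute $o(n+|S|)$, both to \eqref{eq:Usplit} and to $\sum f_{g_x\vee j}$. This proves the upper bound.

For the lower bound, $U(\varphi)=\sum_{x\in\Lambda}U_x$ exactly, and we form the same product over all sites. Far sites satisfy \eqref{eq:onesite} with error $o(1/n)$. At a near site, $U_x=0$ unless $N\ge1$, so \eqref{eq:crude} gives $E_x[e^{-U_x}]\ge1-Ce^{-3\beta\min g}\ge1-n^{-1/3}$. There are $O(nr^2)$ near sites.
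\end{proof}

The next lemma will also be used with boundary height $0$.

\begin{lemma}\label{lem:conc}
Fix $i\in\Z$ and $\epsilon>0$, and let $0\le j\le H+O(1)$. With $\wP_\Lambda^j$-probability at least $1-e^{-n^{1.7}}$, we have $\|\Gamma\|\le n^{1.8}$ and every rectangle $A\subset\Lambda$ satisfies
\[ \big|\#\{x\in A:\varphi_x-g_x=i\}-\hpi(\varphi_0=i)|A|\big|\le\epsilon n^2 . \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spike}, $Z_\Lambda^j\ge e^{-4\beta n|H-j|}Z_\Lambda^H\ge\hZ_\Lambda e^{-Cn\log n}$. Since $e^{-U}\le e^{u_+n^2}$, the density of $\wP_\Lambda^j$ with respect to $\hpi_\Lambda^j$ is at most $e^{Cn^{5/3}}$. It therefore suffices to bound the failure probability under $\hpi_\Lambda^j$ by $e^{-n^{1.75}}$.

The bound on $\|\Gamma\|$ follows from \eqref{eq:tight}. Given such a $\Gamma$, there are $o(n^2)$ near sites. Split the far sites into $O(r^2)$ classes with spacing greater than $3r$. For $x$ in a class, the heights at the other sites of the class are $\cG_x$-measurable. By (M), the event $\varphi_x-g_x=i$ has probability $\hpi(\varphi_0=i)+o(1)$ given $\cG_x$. Azuma's inequality bounds the probability of a deviation by $e^{-c\epsilon^2n^2/r^2}$ for each class and rectangle, and we take a union bound.
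\end{proof}

\subsection{The step free energy}\label{sec:tau}
Let $E$ be a finite set of dual edges with couplings $\beta_e\ge\beta$. Let $G_E(y,y')$ be the sum of $\exp(-\sum\beta_e|F_e|)$ over integer flows on $E$ with a unit source at $y$ and a unit sink at $y'$, divided by the same sum over divergence-free flows. Writing the divergence constraints as Fourier integrals gives $G_E(y,y')=\langle\cos(\theta_y-\theta_{y'})\rangle$. Here the angles $\theta$ live on the dual vertices, and the weight of an edge $e=zz'$ is
\[ \sum_{k\in\Z}e^{-\beta_e|k|}e^{ik(\theta_z-\theta_{z'})}\ \propto\ \exp\Big(\sum_{k\ge1}\frac2ke^{-\beta_ek}\cos k(\theta_z-\theta_{z'})\Big). \]
Ginibre's inequality \cite{Gin70} states that under a weight $\exp(\sum_mJ_m\cos(m\cdot\theta))$ with all $J_m\ge0$, any two functions $\cos(m\cdot\theta)$ and $\cos(m'\cdot\theta)$ are nonnegatively correlated. Hence $G_E$ is nonincreasing in each $\beta_e$ and nondecreasing in $E$. Moreover,
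\begin{equation}\label{eq:super}
G_E(y,y'')\ge G_E(y,y')\,G_E(y',y'').
\end{equation}
To see this, fix $\theta_{y'}=0$ by rotation invariance. The left side equals $\langle\cos\theta_y\cos\theta_{y''}\rangle+\langle\sin\theta_y\sin\theta_{y''}\rangle$. The first term is at least the right side, by Ginibre's inequality. The second is nonnegative: each edge weight is increasing in $\cos(\theta_z-\theta_{z'})$, so given the values $|\theta_z|\in[0,\pi]$, the signs of the angles form a ferromagnetic Ising model.

Let $G$ be the limit of $G_E$ on the whole lattice with $\beta_e\equiv\beta$, and label the dual vertices by $\Z^2$. An \emph{open wall} from $y$ to $y'$ is a finite flow with connected support and with the source and sink above. By \eqref{eq:CE}, $G(y,y')$ is the sum over open walls of
\[ q(w)=\exp\Big(-\beta\|w\|-\sum_{X\text{ touches }w}\Phi(X)\Big). \]
By \eqref{eq:super}, the limit $\tau(y)=-\lim_N\frac1N\log G(0,Ny)$ exists, is subadditive, and satisfies $G(0,y)\le e^{-\tau(y)}$. Since $|\log q(w)+\beta\|w\||\le\|w\|$, we also have
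\begin{equation}\label{eq:taubounds}
(\beta-C_0)|y|_1\le\tau(y)\le(\beta+1)|y|_1 .
\end{equation}
Thus $\tau$ extends to a norm on $\R^2$ with the symmetries of the square. In particular it takes the same value on the unit tangent and the unit normal of a line.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[(a)] Let $D$ be a rectangle. Suppose that $\psi$ is constant on each of two complementary boundary arcs meeting at dual vertices $y,y'$, and that the two values differ by $k\ge1$. Then $\hZ_D^\psi\le e^{-k\tau(y-y')}\hZ_D$.
\item[(b)] Fix $y\in\Z^2\setminus\{0\}$ and $\delta>0$, and let $Y=\ell y$ with $\ell\to\infty$. Consider the open walls from $0$ to $Y$ that have $\|w\|\le2|Y|_1$ and stay within distance $\delta|Y|$ of the segment $[0,Y]$. Their total $q$-weight is at least $e^{-\tau(Y)-o(\ell)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\hZ(k)$ for the partition function with values $(k,0)$ on the two arcs. Applying \eqref{eq:AD} to the values $(k,0)$ and $(1,1)$ gives $\hZ(k)\hZ(0)\le\hZ(k-1)\hZ(1)$. Finally, $\hZ(1)/\hZ(0)=G_{E(D)}(y,y')\le e^{-\tau(y-y')}$.

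(b) Let $b=\delta|Y|/4$, and let $E$ consist of the edges within distance $b$ of $[0,Y]$. For $\epsilon>0$, choose $N$ and a finite box $B$ with $G_B(0,Ny)\ge e^{-N(\tau(y)+\epsilon)}$. Chaining translates of $B$ by \eqref{eq:super} shows that $G_E(0,Y)\ge e^{-\tau(Y)-o(\ell)}$.

We now replace the hard constraint by a soft one. Let $\chi:\R^2\to[0,1]$ be $(1/b)$-Lipschitz, equal to $0$ within distance $b$ of $[0,Y]$ and to $1$ beyond distance $2b$. Let $\Phi'$ and $q'$ correspond to the couplings $\beta_e=\beta+\chi(e)$, with $\chi$ evaluated at midpoints. By monotonicity, $\sum_wq'(w)\ge G_E(0,Y)$. Analyticity and the Schwarz lemma give
\[ |\Phi'(X)-\Phi(X)|\le e^{-\beta|X|/2}\max_X\chi\le e^{-\beta|X|/2}\big(\chi(z)+|X|/b\big) \]
for any vertex $z$ of $X$. Therefore
\[ q'(w)\le q(w)\exp\Big(-\frac12\sum_e\chi(e)|w_e|+\frac{\|w\|}b\Big). \]
By \eqref{eq:taubounds}, walls with $\|w\|>2|Y|_1$ contribute negligibly to $\sum q'(w)$. For the others, $\|w\|/b=O(1)$. Those that reach distance $4b$ from $[0,Y]$ have $\sum\chi(e)|w_e|\ge b$. Their contribution is $O(e^{-b/2}G(0,Y))=O(e^{-b/2-\tau(Y)})$, which is also negligible. On the remaining walls $q'=O(q)$, and the claim follows.
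\end{proof}

\subsection{The variational problem}
For $E\subset Q$ let $\cF_s(E)=I(\one_E)-s|E|$. By the coarea formula,
\begin{equation}\label{eq:levels}
\cE(v)=I(v\wedge0)+\sum_{i\ge1}\cF_{\sigma_{j+i}}(\{v\ge i\}).
\end{equation}
The minimization of $\cF_s$ was carried out for curves in \cite{SS96,CLMST16}. We give a proof for sets of finite perimeter, taken up to null sets.

\begin{lemma}\label{lem:var}
The only minimizer of $\cF_s$ is $\emptyset$ if $s<s_c$, and $\cL(s)$ if $s>s_c$. If $s=s_c$, the minimizers are $\emptyset$ and $\cL(s_c)$.
\end{lemma}

\begin{proof}
Let $s>2\tau_0$ and $d=4\tau_0^2-|\cW|$. The set $\cL(s)$ is the Minkowski sum of $s^{-1}\cW$ and a square of side $1-2\tau_0/s$. Hence
\[ |\cL(s)|=1-d/s^2,\qquad\cF_s(\cL(s))=m(s):=4\tau_0-s-d/s , \]
and $m(s)$ has the sign of $s_c-s$. Write $\cW=\{(x,y):|x|\le\tau_0,\ |y|\le\omega(x)\}$. By symmetry $\omega(0)=\tau_0$.

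Let $|E|>0$. Let $P$ be the set of $x$ at which the vertical section of $E$ has positive length, and put
\[ b=|P|,\qquad t(x)=|P\cap(-\infty,x]|-\tfrac b2,\qquad b_0=\big(\tfrac b2-\tfrac{\tau_0}s\big)_+,\qquad\xi=s\,\sgn(t)\,(|t|-b_0)_+ . \]
The outer normal $\nu$ of $E$ satisfies $\tau(\nu)\ge\xi\nu_1+\omega(\xi)|\nu_2|$. Integrate this over the reduced boundary. Almost every vertical line over $P$ crosses that boundary at least twice, so
\[ I(\one_E)\ge\int_E\xi'+2\int_P\omega(\xi). \]
On $P$ we have $\xi'=s$, except on a set of measure $2b_0$ where $\xi=\xi'=0$. Sections have length at most $1$, so $\cF_s(E)\ge2\int_P\omega(\xi)-2sb_0$. If $b_0=0$, this is positive. Otherwise it reads
\begin{equation}\label{eq:calib}
\cF_s(E)\ge\frac{|\cW|}s+2b_0(2\tau_0-s)=m(s)+(1-b)(s-2\tau_0).
\end{equation}
Thus $\min\cF_s=m(s)$ for $s\ge s_c$. For $s<s_c$ it follows that $\cF_s(E)>\cF_{s_c}(E)\ge0$.

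Now let $E$ be a nonempty minimizer with $s\ge s_c$. Then $b=1$. So by \eqref{eq:calib}, $\cF_{s'}(E)\ge m(s')$ for all $s'>2\tau_0$, with equality at $s'=s$. Differentiating in $s'$ gives $|E|=1-d/s^2$. By submodularity of the perimeter, $E\cup\cL(s)$ is also a minimizer, so it has the same area. Hence $E=\cL(s)$.
\end{proof}

Since $\sigma_{h-1}\ge e^{4\beta}\sigma_h$, the minimizers for different levels are nested, and only finitely many are nonempty. So $\min\cE=\sum_{i\ge1}\min\cF_{\sigma_{j+i}}$, and $\cE$ has at most two minimizers.

\subsection{The cost of the large walls}

\begin{lemma}\label{lem:LDupper}
Let $v\in BV(\R^2;\Z)$ vanish off $Q$, and let $\cK$ be a closed set disjoint from $\supp Dv$. Fix $t\ge0$ and $M,\epsilon>0$. If $\delta$ is small enough, then for large $n$,
\[ \hpi_\Lambda^j\big(\|g_n-v\|_1\le\delta,\ \|\Gamma\|\le Mn,\ \|\Gamma|_{n\cK}\|\ge tn\big)\le e^{-n(I(v)+t-\epsilon)}. \]
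\end{lemma}

\begin{proof}
The measure $Dv$ is carried by the rectifiable jump set of $v$. At almost every point $z$ of this set, with respect to length, $v$ blows up to a step function $v_z$. This function takes two values, differing by some $k_z\ge1$, on the two sides of a line through $z$ \cite[Chapter 3]{AFP00}. Let $y_z$ be the chord of $[-1,1]^2$ through $0$ parallel to that line. As $b\to0$, the square $z+[-b,b]^2$ carries a part $(1+o(1))\,bk_z\tau(y_z)$ of $I(v)$.

By the Vitali--Besicovitch covering theorem, there are finitely many disjoint closed squares $Q_i=z_i+[-b_i,b_i]^2$, disjoint from $\cK$, with
\[ \int_{Q_i}|v-v_{z_i}|\le\epsilon^2b_i^2,\qquad\Big|\sum_ib_ik_{z_i}\tau(y_{z_i})-I(v)\Big|\le\epsilon . \]
We may assume that each $Q_i$ either lies in the interior of $Q$, or is centered on a side of $Q$ and misses the other sides. In the latter case the line of $v_{z_i}$ is that side. Take $\delta\le\min_i\epsilon^2b_i^2$ and put $\psi_i(x)=j+v_{z_i}(x/n)$.

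Let $\Gamma$ belong to the event in the lemma. By averaging, for each $i$ there is an integer $t_i\in[(1-\epsilon)b_in,\,b_in-2]$ for which the rectangle $D_i=\Lambda\cap(nz_i+[-t_i,t_i]^2)$ has two properties.
\begin{enumerate}
\item[(1)] The sum of $|g-\psi_i|$ over the outer vertex boundary of $D_i$ is at most $C_0\epsilon b_in$.
\item[(2)] The norm of $\Gamma$ within distance $2\log n$ of the boundary of $nz_i+[-t_i,t_i]^2$ is $O(\log n)$.
\end{enumerate}
There are polynomially many choices of $(t_i)$, so we may fix one. Let $F_i$ be the restriction of $\Gamma$ to $E(D_i)$, and let $F_0$ be the rest of $\Gamma$. Then $F_0$ determines $g$ off $\bigcup D_i$, and $\|F_0\|\ge tn$.

Let $S$ be the vertex set of $\Gamma$, and let $\Xi_D(S)$ be the partition function of the small walls in $D$ that avoid $S$. The probability of $\Gamma$ is $e^{-\beta\|\Gamma\|}\Xi_\Lambda(S)/\hZ_\Lambda$. By \eqref{eq:CE}, $\log(\Xi_D(S)/\hZ_D)$ equals $-\sum\Phi(X)+o(1)$, the sum being over the sets $X\subset E(D)$ that touch $S$. If such an $X\subset E(\Lambda)$ has $|X|<\log n$ and lies in no $E(D_i)$, then it touches $F_0$ or the part of $\Gamma$ in (2). Hence
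\[ \hpi_\Lambda^j(\Gamma)\le e^{-(\beta-1)\|F_0\|+O(\log n)}\prod_i\frac{e^{-\beta\|F_i\|}\,\Xi_{D_i}(S)}{\hZ_{D_i}} . \]
Fix $F_0$. The flows $F_i$ and the small walls counted by $\Xi_{D_i}(S)$ together form height functions on the $D_i$ with boundary condition $g$. They can be recovered from these height functions, since $\Gamma$ consists of the large walls of the glued configuration. So the sum of the product over $(F_i)$ is at most $\prod_i\hZ_{D_i}^g/\hZ_{D_i}$. By (1) and Lemma~\ref{lem:step}(a), this is at most
\[ \prod_i\exp\big(C_0\beta\epsilon b_in-(1-\epsilon)nb_ik_{z_i}\tau(y_{z_i})+O(1)\big)\le e^{-n(I(v)-C_v\epsilon)}, \]
where $C_v$ depends only on $\beta$ and $I(v)$.

It remains to sum over $F_0$. Each connected piece of $F_0$ is either a large wall or touches some $E(D_i)$, and by (2) there are $O(\log n)$ pieces of the second kind. Thus $\sum e^{-(\beta-2)\|F_0\|}\le2(Cn^2)^{O(\log n)}=e^{o(n)}$. The remaining factor $e^{-\|F_0\|}$ is at most $e^{-tn}$. Renaming $\epsilon$ completes the proof.
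\end{proof}

\begin{lemma}\label{lem:LDlower}
We have $Z_\Lambda^j\ge\hZ_\Lambda\exp(n^2f_j-n\min\cE-o(n))$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. By Lemma~\ref{lem:var}, there is $v=\sum_i\one_{P_i}$ with $\cE(v)\le\min\cE+\delta$, where $P_1\supset P_2\supset\cdots$ are finitely many convex polygons with rational slopes. We may take their boundaries disjoint from each other and from $\partial Q$. Fix a large integer $\ell$.

Orient the polygons so that a unit flow around one raises its interior. For a side with primitive direction $y$, let $Y=\ell y$. Along the corresponding side of $nP_i$, and within bounded distance of it, place lattice translates of $[0,Y]$. Leave gaps of length between $3\delta|Y|$ and $4\delta|Y|$, and stop at distance about $\sqrt n$ from the corners. On each translate choose an open wall as in Lemma~\ref{lem:step}(b). Join consecutive translates by unit flows along fixed shortest paths, which we call connectors. The connectors have total length $O(\delta n)$.

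The sum of all these flows is divergence-free, so it is the gradient of a function $g$ equal to $j$ off $\Lambda$. Let $S$ be the vertex set of the open walls and the connectors. Then $(g,S)$ is admissible and $|S|=O(n)$. Also $\min g\ge j-O(1)$ and $g_n\to v$ in $L^1$, because each open wall has bounded norm.

Add to $g$ any small walls avoiding $S$. Different choices of the open walls give disjoint sets of configurations: after subtracting the connectors, the open walls are the pieces that contain the sources. Therefore
\[ \frac{Z_\Lambda^j}{\hZ_\Lambda}\ge\sum_{\text{choices}}e^{-\beta\cH(g)}\,\frac{\Xi_\Lambda(S)}{\hZ_\Lambda}\,\mu_S[e^{-U}]. \]
By \eqref{eq:CE}, the product of the first two factors is at least $e^{-O(\delta n)}\prod q(w)$. Indeed, a set $X$ that touches two open walls, or touches one and leaves $\Lambda$, has at least $\delta\ell$ edges. Such sets contribute $O(ne^{-\delta\ell})$, which is $O(\delta n)$ for large $\ell$. The connectors also contribute $O(\delta n)$.

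For large $\ell$, Lemma~\ref{lem:step}(b) shows that $\sum\prod q(w)\ge e^{-nI(v)-O(\delta n)}$. By Lemma~\ref{lem:area}, the last factor is at least $\exp(n^2f_j+n\sum_i\sigma_{j+i}|P_i|-o(n))$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:LD}}]
We have $\sum_xf_{g_x\vee j}=n^2f_j+n\sum_{i\ge1}s_{j+i}|\{g_n\ge i\}|$, and $s_{j+i}\to\sigma_{j+i}$ in $\ell^1(i\ge1)$. So \eqref{eq:rep} and Lemmas~\ref{lem:area} and~\ref{lem:LDlower} give
\begin{equation}\label{eq:RN}
\wP_\Lambda^j(\Gamma)\le\hpi_\Lambda^j(\Gamma)\exp\Big(n\sum_{i\ge1}\sigma_{j+i}|\{g_n\ge i\}|+n\min\cE+o(n+\|\Gamma\|)\Big).
\end{equation}
With \eqref{eq:tight}, this yields $\wP_\Lambda^j(\|\Gamma\|>Mn)\le e^{Cn-Mn/2}$. On the complementary event, $g_n$ lies in the $L^1$-compact set of integer-valued functions that vanish off $Q$ and have total variation at most $M$. The area term in \eqref{eq:RN} is $L^1$-Lipschitz on this set. Cover the intersection of this set with $\cC$ by finitely many balls from Lemma~\ref{lem:LDupper}, with $t=0$. Letting $\epsilon\to0$ and $M\to\infty$ proves (a).

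By compactness and lower semicontinuity, $\cE-\min\cE$ is bounded away from zero outside any neighborhood of the minimizers. So (b) follows from (a), together with \eqref{eq:RN} and Lemma~\ref{lem:LDupper} applied at each minimizer with $t=\eta$.

The same covering argument gives $Z_\Lambda^j\le\hZ_\Lambda\exp(n^2f_j-n\min\cE+o(n))$. By Lemma~\ref{lem:area} with $S=\emptyset$, and since $\hpi_\Lambda^j(\Gamma=0)\to1$, the event $\Gamma=0$ has weight at least $\hZ_\Lambda\exp(n^2f_j-o(n))$. This proves (c).
\end{proof}

\section{Upper bound}\label{sec:UB}

We return to zero boundary conditions. It suffices to prove Theorem~\ref{thm:main} along a subsequence of any given subsequence. So we assume from now on that $s_h$ converges to a limit $\sigma_h$ whenever $h-H$ is held fixed. Increasing $H$ by one if necessary, we have $\sigma_H\ge s_c>\sigma_{H+1}$. Write $\cL_h=\cL(\sigma_h)$ for $h\le H$, and $\cL_{H+1}=\emptyset$.

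\begin{prop}\label{prop:UB}
Fix $\epsilon>0$, and let $h\le H+1$ with $h-H$ fixed. W.h.p., every cluster of $\{\phi\ge h\}$ whose outer contour has length greater than $\log n$ lies in $(1+\epsilon)n\cL_h$.
\end{prop}

The point is that the boundary condition may be raised to $h-1$, after which level $h$ is the outermost one.

\begin{proof}
Let $\cA$ be the event that some cluster of $\{\phi\ge h\}$ has diameter at least $\eta n$ and contains a site at distance at least $2\eta n$ from $n\cL_h$. By Proposition~\ref{prop:peierls}(iii), it suffices to show that $\P(\cA)\to0$ for every small $\eta$. The event is increasing, so $\P(\cA)\le\P_\Lambda^{h-1}(\cA)$.

With boundary height $h-1$, the outer contour of such a cluster is part of a large wall. Since $\cL_h$ is convex, the contour also reaches distance $2\eta n$ from $n\cL_h$. So at least $\eta n/2$ of its edges are at distance at least $\eta n$ from $n\cL_h$. By Lemma~\ref{lem:var}, every minimizer of $\cE$ for $j=h-1$ is supported in $\cL_h$. Proposition~\ref{prop:LD}(b), applied with $\eta/2$, now shows that $\P_\Lambda^{h-1}(\cA)$ is exponentially small.
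\end{proof}

\section{Lower bound}\label{sec:LB}

In this section we prove the matching inclusion and then deduce the main results.

\begin{prop}\label{prop:LB}
Fix $\epsilon\in(0,\frac12)$, and let $h\le H$ with $h-H$ fixed. W.h.p., one of the following holds.
\begin{enumerate}
\item[(1)] Every cluster of $\{\phi<h\}$ that meets $(1-\epsilon)n\cL_h$ has diameter at most $\frac12\log n$.
\item[(2)] We have $h=H$ and $\sigma_H=s_c$, and no cluster of $\{\phi\ge H\}$ has an outer contour of length greater than $\log n$.
\end{enumerate}
\end{prop}

We first reduce (1) to a density estimate. We then obtain that estimate by comparison with high boundary conditions, using different comparisons above and at the threshold.

Let $B(x,t)$ be the set of sites within sup-norm distance $t$ of $x$, and let $R=\lfloor\eta n\rfloor$. Choose $\eta$ so small that $17\eta^2\le\delta_0$, that $4\eta^2\le\delta_1$, and that $B(x,2R+1)\subset(1-\epsilon/2)n\cL_h$ for all $x\in(1-\epsilon)n\cL_h$. Let $\cD$ be the decreasing event that for some such $x$, at least a fraction $\frac1{200}$ of the sites of $B(x,2R)$ have $\phi<h$.

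By Lemmas~\ref{lem:spike} and~\ref{lem:conc}, for each boundary height used below and outside an event of probability $e^{-n^{1.6}}$,
\begin{equation}\label{eq:typical}
\varphi=g\ \text{ on all but a fraction }\tfrac1{1000}\text{ of each box }B(x,2R)\text{ in the domain.}
\end{equation}

\begin{lemma}\label{lem:cross}
If $\cD$ fails and Proposition~\ref{prop:peierls}(ii) holds, then (1) holds.
\end{lemma}

\begin{proof}
Let $A$ be the cluster of $\{\phi<h\}$ containing a site $x\in(1-\epsilon)n\cL_h$. If $A\subset B(x,2R)$, its outer contour is a down-contour enclosing at most $\delta_0n^2$ sites. Its length is then at most $\log n$, as required.

Suppose that $A$ leaves $B(x,2R)$. Since $|A\cap B(x,2R)|<R^2/10$, there is $t\in(R,2R]$ such that fewer than $R/10$ sites of $A$ are at sup-norm distance exactly $t$ from $x$. Let $\gamma$ be the outer contour of the cluster of $x$ in $A\cap B(x,t)$. Then $|\gamma|\ge2R$. The height increases outward across every edge of $\gamma$, except possibly for at most $R/10+4$ edges that leave $B(x,t)$. This contradicts Proposition~\ref{prop:peierls}(ii).
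\end{proof}

\begin{lemma}\label{lem:above}
If $\sigma_h>s_c$, then $\P(\cD)\to0$.
\end{lemma}

\begin{proof}
Choose $\zeta\in(0,\epsilon/4)$ so that $\ell\sigma_h>s_c$ and $\ell\cL(\ell\sigma_h)\supset(1-\epsilon/3)\cL_h$ for all $\ell\in[1-\zeta,1]$. By Lemma~\ref{lem:var}, compactness and lower semicontinuity, there is $c_*>0$ such that for all these $\ell$,
\begin{equation}\label{eq:gap}
|\cL(\ell\sigma_h)\setminus E|\ge\eta^2/30\quad\Longrightarrow\quad\cF_{\ell\sigma_h}(E)\ge\min\cF_{\ell\sigma_h}+2c_* .
\end{equation}
Let $m=H-K<h$ with $K$ fixed. We claim that for large $n$,
\begin{equation}\label{eq:smallbox}
\P^m_{\Lambda_{n'}}(\cD)\le e^{-c_*n}\qquad\text{for all odd }n'\in[(1-\zeta)n,\,n-2].
\end{equation}
To prove this we may assume that $n'/n\to\ell$, so that the limiting tilts in $\Lambda_{n'}$ are $\ell\sigma_k$. If $\cD$ and \eqref{eq:typical} hold, then $g<h$ on at least $R^2/20$ sites of one of the boxes defining $\cD$. Hence $E=\{g_{n'}\ge h-m\}$ satisfies the hypothesis of \eqref{eq:gap}. Now \eqref{eq:smallbox} follows from \eqref{eq:levels} and Proposition~\ref{prop:LD}(a). It is important that $c_*$ does not depend on $K$.

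Summing Proposition~\ref{prop:peierls}(i) over $k\le m$ shows that w.h.p.
\[ \sum_{x\in\Lambda}(m-\phi_x)_+\le Ce^{-8\beta K/3}n^2 . \]
The outer vertex boundaries of the boxes $\Lambda_{n'}$ are disjoint, and there are at least $\zeta n/3$ of them. So if $K$ is large, then w.h.p.\ one of them has $\sum(m-\phi_x)_+\le c_*n/(4\beta)$.

Fix $n'$ and condition on a configuration outside $\Lambda_{n'}$ with this property. Lowering the boundary values to $\phi\wedge m$ increases the probability of $\cD$. Replacing them next by $m$ changes every energy by at most $c_*n/(4\beta)$, and hence every probability by a factor of at most $e^{c_*n/2}$. By \eqref{eq:smallbox}, $\P(\cD)\le o(1)+ne^{-c_*n/2}$.
\end{proof}

\begin{lemma}\label{lem:threshold}
Let $h=H$ and $\sigma_H=s_c$. Let $\cA$ be the event that $\cD$ holds and that some cluster of $\{\phi\ge H\}$ has diameter at least $\eta n$. Then $\P(\cA)\to0$.
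\end{lemma}

\begin{proof}
With boundary height $j=H-1$, the minimizers of $\cE$ are $0$ and $\one_{\cL_H}$, and $\min\cE=0$. Let $\cB$ be the event that in every box $B(x,2R)\subset\Lambda$, at most a fraction $\frac1{1000}$ of the sites have height at least $H$. By Proposition~\ref{prop:LD}(c) and \eqref{eq:typical}, $\P_\Lambda^{H-1}(\cB)\ge e^{-o(n)}$. Applying \eqref{eq:AD} with boundary heights $0$ and $H-1$ gives
\[ \P(\cA)\le\P_\Lambda^{H-1}(\cA\vee\cB)\,/\,\P_\Lambda^{H-1}(\cB). \]
A configuration in $\cA\vee\cB$ has a cluster of $\{\phi\ge H\}$ of diameter at least $\eta n$. It also has a box $B(x,2R)\subset n\cL_H$ in which at least a fraction $\frac1{250}$ of the sites are below $H$. Apply Proposition~\ref{prop:LD}(b) with a sufficiently small parameter. The cluster rules out the minimizer $0$. The box, together with \eqref{eq:typical}, rules out $\one_{\cL_H}$. So the numerator is exponentially small in $n$.
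\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:LB}}]
If $\sigma_h>s_c$, combine Lemmas~\ref{lem:cross} and~\ref{lem:above}. Otherwise $h=H$ and $\sigma_H=s_c$. By Lemma~\ref{lem:threshold}, w.h.p.\ either $\cD$ fails or all clusters of $\{\phi\ge H\}$ have diameter less than $\eta n$. The first case gives (1), by Lemma~\ref{lem:cross}. The second gives (2), by Proposition~\ref{prop:peierls}(iii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Take $\epsilon_1$ small compared with $\epsilon$ and $\delta_0$, and increase $K$ so that $\cL_{H-K}\supset(1-\epsilon_1)Q$. Then take $\epsilon_2\le\epsilon_1$ small compared with $\delta_{K+1}$. We work on the intersection of the events of Proposition~\ref{prop:peierls} (with $K+1$) and of Propositions~\ref{prop:UB} and~\ref{prop:LB} (with $\epsilon_2$ and all $h\ge H-K$).

Let $h_0=H-1$ if alternative (2) of Proposition~\ref{prop:LB} occurs, and $h_0=H$ otherwise. Then $\sigma_{h_0}\ge s_c\ge\sigma_{h_0+1}$. No cluster of $\{\phi>h_0\}$ has an outer contour longer than $\log n$, so there is no long level line above height $h_0$.

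For $1\le h\le h_0$, let $\cI_h=(1-\epsilon_2)n\cL_{h\vee(H-K)}$. Let $\cO_h=(1+\epsilon_2)n\cL_h$ if $h\ge H-K$, and $\cO_h=nQ$ otherwise. The low side of a long level line of height $h$ avoids $\cI_h$, and its high side lies in $\cO_h$. So the line stays within distance $1$ of the annulus $\cO_h\setminus\cI_h$. This annulus has area at most $C_0\epsilon_1n^2$, and at most $C_0\epsilon_2n^2$ when $h\ge H-K$. A long line that does not surround the origin has its interior in the annulus, up to a boundary layer. For $h\ge H-K$ this is excluded by Proposition~\ref{prop:peierls}(ii) and (iii).

The cluster of $\{\phi<h\}$ containing $\Lambda^c$ avoids $\cI_h$. So $\cI_h$ lies in one of its holes, which is bounded by a long up-contour. This is the outermost level line of height $h$ around the origin. In particular $\fh=h_0$, which gives the two inequalities for $s_\fh$ and $s_{\fh+1}$.

Suppose that the next level line of height $h$ around the origin were also long. It is a down-contour, and the cluster just inside it avoids $\cI_h$. So $\cI_h$ lies in a hole of that cluster, bounded by a third line. The region between the second and third lines violates Proposition~\ref{prop:peierls}(ii). This proves the uniqueness in (a) and (b). The Hausdorff bound holds because the loop winds around the origin inside the annulus. Here we use that $\cL(s_h)\to\cL_h$ for $h\ge H-K$, and that $\cL(s_{H-K})\subset\cL(s_h)\subset Q$ for smaller $h$.

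For (c), realize $\phi$ as $\varphi_+$ with $\varphi\sim\wP_\Lambda^0$, and put $\cO_{\fh+1}=\emptyset$. By Lemma~\ref{lem:conc}, w.h.p.\ all but $o(n^2)$ sites are far. Let $H-K\le h\le\fh$, and let $x$ be a far site with $B_x\subset\cI_h\setminus\cO_{h+1}$. By going around the hulls of the small walls, we find a path in $B_x$ of diameter at least $r/2$ on which $\varphi=g_x$. Proposition~\ref{prop:LB} then forces $g_x\ge h$. Proposition~\ref{prop:UB}, or alternative (2), forces $g_x\le h$. The regions $\cI_h\setminus\cO_{h+1}$ have areas $(A_h-A_{h+1})n^2$, up to a total error $O((\epsilon_1+K\epsilon_2)n^2)$, and they cover $\Lambda$ up to the same error. We may take $\epsilon_2\le\epsilon_1/K$. Approximating each region from inside by finitely many rectangles and applying Lemma~\ref{lem:conc} gives (c).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:critical}}]
By \eqref{eq:taubounds}, $\tau_0=\beta+O(1)$ and $|\cW|=4\beta^2+O(\beta)$. Hence $s_c=4\beta+O(1)$ and $1-|\cL(s)|=O(\beta)/s^2$. It follows that $1-A_\fh\le C_0/\beta$ and $1-A_{\fh-1}\le e^{-8\beta}$. Since $\hpi(\varphi_0\ne0)\le C_0e^{-4\beta}$, the first two claims follow from Theorem~\ref{thm:main}(c).

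At $u=0$ we have $s_h=s_c(n/n_0)e^{-6\beta h}$, which gives the formula for $\fh$. Lemma~\ref{lem:spike} gives $n_0=2\beta+O(1)$. Finally, the set of $n$ for which $\frac1{6\beta}\log(n/n_0)$ is within $\epsilon$ of an integer has upper density at most $C\epsilon$. Letting $\epsilon\to0$ slowly with $n$ yields the set of density one.
\end{proof}

\end{document}
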